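\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\bA}{\overline A}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\quad\itshape}{\par\medskip}

\begin{document}
\title{Lower central series of pure braid groups of type $G(e,e,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $P$ be the pure braid group on $n$ strings, and let $\phi_k$ be the rank of
the $k$-th quotient of its lower central series. Forgetting the last string
writes $P$ as a semidirect product of a free group of rank $n-1$ and the pure
braid group on $n-1$ strings, and the second factor acts trivially on the
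abelianization of the first. The graded Lie algebra of $P$ is therefore built
from free Lie algebras of ranks $1,\dots,n-1$. This gives Kohno's formula
\cite{K2}
\[
\prod_{k\ge1}(1-t^k)^{\phi_k}=\prod_i(1-m_it),\tag{1}
\]
where $\prod_i(1+m_it)$ is the Poincar\'e polynomial of the complement of the
reflecting hyperplanes. Falk and Randell \cite{FR1} proved (1) for all
fibre-type arrangements. In particular it holds for the wreath products
$G(e,1,n)$, and so in type $B$.

There is one more infinite family of reflection arrangements. It is obtained
from that of $G(e,1,n)$ by removing the coordinate hyperplanes, and it belongs
to the group $G(e,e,n)$, which for $e=2$ is the Weyl group of type $D_n$. Here
(1) is false: for $D_4$ it predicts $\phi_4=186$, and the true value is $183$.
Finding the correct ranks in type $D$ is an old problem; see the account in
\cite{FR2}.

In this paper we study the ranks $\phi_k(n)$ for all the groups $G(e,e,n)$.
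We do not determine them completely. We show that $\phi_k(n)$ is a polynomial in
$n$ of degree $k+1$, and we find its two leading terms for every $k$. It follows
that (1) is correct for all $n$ in degree $k$ if and only if $k\le3$, and that in
each degree $k\ge4$ it is too large by an explicit multiple of $n^k$, up to terms
of lower order. In type $D$ we obtain $\phi_4(n)$ exactly. The obstacle is that
the kernel of the forgetful map of Lie algebras is no longer free. We describe its
first relations in terms of a cyclic group of order $e$ acting on a free Lie
algebra.

When (1) fails, the natural replacement for its right side is the Poincar\'e
polynomial, evaluated at $-t$, of the quadratic closure $\bA_n$ of the cohomology
algebra. This replacement is correct whenever $\bA_n$ is Koszul. We compute that
polynomial for all $e$ and $n$:
\[
\sum_{n\ge0}\Hilb(\bA_n,t)\frac{x^n}{n!}
=\Bigl((1+t)(1-etx)^{1/e}-t(1-tx)\Bigr)^{-1/t}.\tag{2}
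\]
We then deduce that $\bA_n$ is not Koszul when $e$ is even and $n\ge4$.

Section 1 fixes the notation and recalls what we need about holonomy Lie
algebras. In \S2 we introduce two families of quadratic algebras, and bound one
from above and the other from below. The bounds are shown to meet in \S3, which
proves (2). The leading terms of $\phi_k(n)$ are found in \S4. The comparison with
(1), a lower bound for cohomological dimension, and the failure of Koszulness are
given in \S5.

Beyond the fibre-type case, the ranks are known for hypersolvable \cite{JP},
decomposable \cite{PS} and graphic \cite{LS} arrangements, and for the Koszul
examples constructed recently in \cite{LLM}. For a general arrangement, $\phi_3$
was expressed by linear algebra in \cite{F1}, and $\phi_4$ is studied by means of
free resolutions in \cite{SS}. Lower bounds for the quadratic closure are given in
\cite{F2}. Our proof that $\bA_n$ is not Koszul passes through the non-Fano
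arrangement, whose holonomy algebra was singled out by Roos \cite{Ro}.

All vector spaces and algebras are over $\C$. We fix $e\ge2$ and a primitive
$e$-th root of unity $\zeta$. Inequalities between polynomials are meant
coefficient by coefficient.

\section{The Lie algebra $\h_n$}

For elements $u,v,w$ of degree one in an anticommutative algebra, put
\[
\langle u,v,w\rangle=uv+vw+wu=(u-v)(v-w).
\]
This expression is alternating, so it vanishes when two of its arguments agree.

Let $\sB$ be a central complex hyperplane arrangement. Its \emph{holonomy Lie
algebra} $\h(\sB)$ has generators $t_H$ ($H\in\sB$) of weight one, and relations
$[t_H,\sum_{K\supset X}t_K]=0$ for all flats $X\subset H$ of codimension two. The
same identity then holds for every flat $X\subset H$. Removing a hyperplane $H$
from $\sB$ amounts to setting $t_H=0$. The \emph{quadratic closure} $\bA(\sB)$ is
the exterior algebra on generators $g_H$, modulo the elements
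$\langle g_H,g_K,g_L\rangle$ for which $H\cap K\cap L$ has codimension two. The
following facts are known.

\begin{stmt}{(1.1) Proposition}
{\rm(a)} {\rm\cite{K1}} The graded Lie algebra of the lower central series of the
fundamental group of the complement of $\sB$, tensored with $\C$, is $\h(\sB)$.

{\rm(b)} {\rm(\cite{SY}; \cite[Ch.~1, Prop.~3.1]{PP})} The algebras $U(\h(\sB))$
and $\bA(\sB)$ are quadratic duals of each other, and $\bA(\sB)^p$ is the part of
weight $p$ in $H^p(\h(\sB))$.

{\rm(c)} {\rm(\cite{FR1}; \cite{CCX})} Let $\sB_0$ be a fibre-type arrangement in
$\C^{n-1}$. Let $\sB$ consist of the inverse images of its members in $\C^n$,
together with hyperplanes $x_n=f_i(x_1,\dots,x_{n-1})$, where no difference
$f_i-f_j$ with $i\ne j$ has a zero on the complement of $\sB_0$. Then
$\h(\sB)=F\rtimes\h(\sB_0)$, where $F$ is the free Lie algebra on the generators
attached to the hyperplanes $x_n=f_i$.
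\end{stmt}

The arrangement $\sA_n$ of $G(e,e,n)$ consists of the hyperplanes
\[
H_{ij}^a=H_{ji}^{-a}=\{x_i=\zeta^ax_j\}\qquad(1\le i\ne j\le n,\ a\in\Z/e).
\]
Write $\h_n=\h(\sA_n)$ and $\bA_n=\bA(\sA_n)$, with generators $t_{ij}^a$ and
$g_{ij}^a$. By (1.1)(a), $\phi_k(n)$ is the dimension of the part of weight $k$ in
$\h_n$. The hyperplanes containing a flat of codimension two form one of the
following sets:
\[
\begin{cases}
\{H_{ij}^a,H_{kl}^b\},&i,j,k,l\text{ distinct};\\
\{H_{ij}^a,H_{jk}^b,H_{ik}^{a+b}\},&i,j,k\text{ distinct (a \emph{triangle})};\\
\{H_{ij}^a:a\in\Z/e\},&i\ne j\text{ (a \emph{bundle})}.
\end{cases}\tag{1.2}
\]
The \emph{support} of a monomial in the $t_{ij}^a$ is the set of lower indices
occurring in it.

\begin{stmt}{(1.3) Lemma}
The Lie algebra $\h_n$ is graded by weight and support. If $c_{k,m}$ is the
dimension of the part of $\h_m$ of weight $k$ and support $\{1,\dots,m\}$, then
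\[
\phi_k(n)=\sum_{m\ge2}c_{k,m}\binom nm .
\]
\end{stmt}

\begin{proof}
The free Lie algebra on the $t_{ij}^a$ is graded by the monoid of subsets of
$\{1,\dots,n\}$ under union. By (1.2), the defining relations are homogeneous for
this grading. The component of $\h_n$ with support $S$ involves only generators
and relations whose support lies in $S$, so its dimension in each weight depends
only on $|S|$.
\end{proof}

\section{Some quadratic algebras}

\noindent{\bf(2.1) Notation.}\quad Let $n=m+r$. Call $m$ of the indices
\emph{coloured} and the other $r$ \emph{plain}.

(a) Let $A(m,r)$ be the quotient of $\bA_n$ in which $g_{ij}^a=g_{ij}^b$ for all
$a,b$ whenever $i$ or $j$ is plain.

(b) Let $B(m,r)$ be obtained from $A(m,r)$ by adjoining an anticommuting
generator $\gamma_i$ of degree one for each coloured $i$, subject to
\[
\langle g_{ij}^a,g_{ij}^b,\gamma_i\rangle=0\qquad(j\ne i,\ a,b\in\Z/e).
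\]

(c) Let $\alpha_{m,r}$ and $\beta_{m,r}$ be the Hilbert series of $A(m,r)$ and
$B(m,r)$, and put $b_r=\prod_{i=0}^{r-1}(1+it)$.

\medskip
Thus $A(n,0)=\bA_n$. At the other extreme, $A(0,r)=B(0,r)$ is the cohomology
algebra of the pure braid group on $r$ strings, so that
$\alpha_{0,r}=\beta_{0,r}=b_r$ by \cite{Ar}. The generator $\gamma_i$ stands for the
missing hyperplane $x_i=0$, but no defining relation involves two of the
$\gamma_i$.

In the next two lemmas we add a coloured index $*$ to $m$ coloured and $r$ plain
ones. We call the generators $g_{*j}^a$ \emph{new}. After the identifications in
(2.1)(a), there are $em+r$ of them.

\begin{stmt}{(2.2) Lemma}
We have
\[
\alpha_{m+1,r}\le\bigl(1+(em+r)t\bigr)\alpha_{m,r}+(e-1)m\,t^2\alpha_{m-1,r+1}.
\]
\end{stmt}

\begin{proof}
Put $A=A(m+1,r)$, and let $A_0$ be the image of $A(m,r)$ in $A$. Let $N_j$ be the
span of the $g_{*j}^a$. Put $N=\sum_jN_j$ and $A_1=A_0+A_0N$. For $j\ne k$, the
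relation of a triangle reads
\[
g_{*j}^a\,g_{*k}^c=g_{jk}^{c-a}\,(g_{*k}^c-g_{*j}^a),\tag{2.3}
\]
so that $N_jN_k\subset A_1$. The relations of a bundle give $N_j^3=0$ and
$g_{*j}^ag_{*j}^b=g_{*j}^0(g_{*j}^b-g_{*j}^a)$. Hence $N^3\subset A_0N^2$, and the
$A_0$-module $A/A_1$ is generated by the spaces $N_j^2$ with $j$ coloured.

Fix a coloured $j\ne *$. Let $I$ be the augmentation ideal of the group algebra of
$\Z/e$. By the last identity there is a linear map $\kappa:I\to A/A_1$ with
$\kappa([b]-[a])=g_{*j}^ag_{*j}^b$, and its image is that of $N_j^2$. Let
$k\ne j,*$. By (2.3),
\[
g_{*j}^ag_{*j}^bg_{*k}^c\equiv g_{jk}^{c-b}\,g_{*j}^ag_{*j}^b\pmod{A_1}.
\]
Interchanging $a$ and $b$ and adding, we find that
$(g_{jk}^{c-b}-g_{jk}^{c-a})\,\kappa([b]-[a])=0$.

Define $\xi:I\to A_0$ by $\xi([b]-[a])=g_{jk}^{-b}-g_{jk}^{-a}$, and let $\tau$ be the
operator $[a]\mapsto[a-1]$ on $I$. We have shown that the map
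$u\otimes v\mapsto\xi(u)\kappa(v)$ kills $\tau^cv\otimes v$ for all $c$ and all
$v=[b]-[a]$. The tensors $v\otimes v$ span the symmetric tensors in $I\otimes I$. So
the map kills $(p\otimes1)w$ for every symmetric $w$ and every projection $p$ onto an
eigenspace of $\tau$. These eigenspaces are one-dimensional. Taking
$w=u\otimes v+v\otimes u$ with $u,v$ eigenvectors, we see that the map is zero.

Thus $\kappa(I)$ is annihilated by all the differences $g_{jk}^a-g_{jk}^b$. The
quotient of $A(m,r)$ by these differences is $A(m-1,r+1)$. Hence $A_0\kappa(I)$ is a
quotient of $A(m-1,r+1)\otimes I$, with $I$ in degree two. Summing over $j$ gives
the result.
\end{proof}

For the algebras $B(m,r)$ we get a bound in the opposite direction. The proof
uses the algebraic form of doubling a string.

\begin{stmt}{(2.4) Lemma}
We have
\[
\beta_{m+1,r}\ge\bigl(1+(em+r)t\bigr)\beta_{m,r}+t\,\beta_{m,r+1}.
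\]
\end{stmt}

\begin{proof}
Let $\Lambda$ be the exterior algebra on one generator $\varepsilon$. Making $*$
plain and sending $\gamma_*$ to $\varepsilon$ defines a homomorphism
\[
\pi:B(m+1,r)\to\Lambda\otimes B(m,r+1),
\]
since each relation involving $\gamma_*$ acquires two equal arguments.

For each new generator $\eta=g_{*j}^a$ we next define a homomorphism
\[
\pi_\eta:B(m+1,r)\to\Lambda\otimes B(m,r)
\]
which is the identity on the generators not involving $*$.

Suppose that $j$ is plain. Send $\eta$ to $\varepsilon$, send $\gamma_*$ to $0$, and
for $k\ne j$ send every $g_{*k}^b$ to $g_{jk}^0$. The relation of a triangle on
$\{*,k,l\}$ with $k,l\ne j$ goes to a relation on $\{j,k,l\}$. Every other relation
involving $*$ acquires two equal arguments.

Suppose that $j$ is coloured. Put
\[
g_{*j}^a\mapsto\gamma_j+\varepsilon,\qquad
g_{*j}^b\mapsto\gamma_j\ \ (b\ne a),\qquad
\gamma_*\mapsto\gamma_j,\qquad
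g_{*k}^b\mapsto g_{jk}^{b-a}\ \ (k\ne j).
\]
A relation involving $*$ but not $j$ goes to a relation of the same kind with $j$
in place of $*$. A relation on $\{*,j\}$ acquires two equal arguments. Finally,
$\langle g_{*j}^b,g_{jk}^c,g_{*k}^{b+c}\rangle$ acquires two equal arguments if
$b=a$, and otherwise goes to
$\langle\gamma_j,g_{jk}^c,g_{jk}^{b+c-a}\rangle=0$. So $\pi_\eta$ is well defined in
both cases.

Choose a graded subspace $C\subset B(m+1,r)$ which $\pi$ maps isomorphically onto
$B(m,r+1)$ modulo $\varepsilon$. Suppose that
\[
u_0+\sum_\eta\eta\,u_\eta+\gamma_*v=0\qquad(u_0,u_\eta\in B(m,r),\ v\in C).
\]
Applying $\pi$ and taking the coefficient of $\varepsilon$ gives $v=0$. Doing the
same with $\pi_\eta$ then gives $u_\eta=0$. Any $\pi_\eta$ now shows that $u_0=0$; if
there is no new generator, then $u_0$ is a scalar and this is clear.
\end{proof}

\begin{stmt}{(2.5) Lemma}
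We have $\beta_{m,r}\le\sum_{s=0}^m\binom ms t^s\,\alpha_{m-s,r+s}$.
\end{stmt}

\begin{proof}
Filter $B(m,r)$ by the number of factors $\gamma_i$. The relation in (2.1)(b) reads
$(g_{ij}^a-g_{ij}^b)\gamma_i=g_{ij}^ag_{ij}^b$. So for a set $S$ of $s$ coloured indices,
the class of $\prod_{i\in S}\gamma_i$ in the associated graded module is killed by
every difference $g_{ij}^a-g_{ij}^b$ with $i\in S$. It therefore generates a quotient
of $A(m-s,r+s)$.
\end{proof}

\section{The Poincar\'e polynomial of $\bA_n$}

Consider the power series in $x$
\[
Y=(1+t)(1-etx)^{1/e}-t,\qquad Z=Y+t^2x,
\]
both of which have constant term $1$. Define $z_{m,r}$ and $y_{m,r}$ by
\[
Z_r=b_rZ^{-r-1/t}=\sum_mz_{m,r}\frac{x^m}{m!},\qquad
Y_r=b_rY^{-r-1/t}=\sum_my_{m,r}\frac{x^m}{m!}.\tag{3.1}
\]
In particular $z_{0,r}=y_{0,r}=b_r$.

\begin{stmt}{(3.2) Lemma}
For all $m,r\ge0$, we have

{\rm(a)} $z_{m+1,r}=(1+(em+r)t)\,z_{m,r}+(e-1)m\,t^2z_{m-1,r+1}$;

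{\rm(b)} $y_{m+1,r}=(1+(em+r)t)\,y_{m,r}+t\,y_{m,r+1}$;

{\rm(c)} $y_{m,r}=\sum_{s=0}^m\binom ms t^sz_{m-s,r+s}$.
\end{stmt}

\begin{proof}
A prime denotes $d/dx$. We have
\[
(1-etx)Y'=-t(Y+t),\qquad(1-etx)Z'=-t\bigl(Z+(e-1)t^2x\bigr).
\]
Since $b_{r+1}=(1+rt)b_r$, it follows that
\begin{align*}
(1-etx)Z_r'&=(1+rt)Z_r+(e-1)t^2x\,Z_{r+1},\\
(1-etx)Y_r'&=(1+rt)Y_r+t\,Y_{r+1}.
\end{align*}
These are (a) and (b). The binomial expansion of $(Z-t^2x)^{-r-1/t}$ gives
$Y_r=\sum_s\frac{(tx)^s}{s!}Z_{r+s}$, which is (c).
\end{proof}

\begin{stmt}{(3.3) Theorem}
The Hilbert series of $A(m,r)$ is $z_{m,r}$. In particular,
\[
\sum_{n\ge0}\Hilb(\bA_n,t)\frac{x^n}{n!}
=\Bigl((1+t)(1-etx)^{1/e}-t(1-tx)\Bigr)^{-1/t}.
\]
\end{stmt}

\begin{proof}
By induction on $m$, (2.2) and (3.2)(a) give $\alpha_{m,r}\le z_{m,r}$, while (2.4)
and (3.2)(b) give $\beta_{m,r}\ge y_{m,r}$. Hence, by (2.5) and (3.2)(c),
\[
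y_{m,r}\le\beta_{m,r}\le\sum_s\binom ms t^s\alpha_{m-s,r+s}
\le\sum_s\binom ms t^sz_{m-s,r+s}=y_{m,r}.
\]
So equality holds in each term of the last inequality. The term $s=0$ gives the
result.
\end{proof}

For example, in type $D_4$ we find from (3.2)(a) that
\[
\Hilb(\bA_4,t)=(1+t)(1+11t+39t^2+45t^3+3t^4).\tag{3.4}
\]

\section{The ranks $\phi_k(n)$}

Let $n\ge2$, and let $F$ be the free Lie algebra on letters $v_j^a$, where
$1\le j<n$ and $a\in\Z/e$. For distinct $j,l<n$ and $c\in\Z/e$, let
$D_{jl}^c=D_{lj}^{-c}$ be the derivation of $F$ given by
\[
v_j^a\mapsto[v_j^a,v_l^{a+c}],\qquad v_l^a\mapsto[v_l^a,v_j^{a-c}],\qquad
v_i^a\mapsto0\quad(i\ne j,l).\tag{4.1}
\]
Put $r_j^b=\sum_a[v_j^a,v_j^b]$. Let $R$ be the smallest ideal of $F$ which contains
all the $r_j^b$ and is stable under all the $D_{jl}^c$.

\begin{stmt}{(4.2) Proposition}
We have $\h_n=(F/R)\rtimes\h_{n-1}$, where $v_j^a$ corresponds to $t_{nj}^a$.
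\end{stmt}

\begin{proof}
Let $\sB$ be obtained from $\sA_n$ by adding the hyperplanes $x_j=0$ for $j<n$, and
call the corresponding generators $u_j$. Then (1.1)(c) applies, with $\sB_0$ the
arrangement of $G(e,1,n-1)$. So $\h(\sB)=F\rtimes\h(\sB_0)$. By the defining
relations, $t_{jl}^c$ acts on $F$ as $D_{jl}^c$, while $u_j$ sends $v_j^b$ to $-r_j^b$
and kills the other letters. Hence $R$ is the smallest $\h(\sB_0)$-stable ideal of
$F$ modulo which all the $u_j$ act trivially. The result follows on setting
$u_j=0$ for all $j$.
\end{proof}

The \emph{excess} of a monomial in $F$ is its weight minus the number of distinct
lower indices in it. The ideal $R$ is spanned by the elements obtained from the
$r_j^b$ by applying a sequence of operators $\ad v_l^c$ and $D_{il}^c$. Each of these
elements is homogeneous for weight and support. Each step with a non-zero result
either introduces a new index and preserves the excess, or introduces none and
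raises the excess by one. Since $r_j^b$ has excess one, $R$ vanishes in excess zero.

To study excess one, fix $j$ and a set $T$ of $s$ other indices. Let $F_{j,T}$ be
the span of the monomials in which $j$ occurs twice, each member of $T$ occurs
once, and no other index occurs. By the preceding remarks, the part of $R$ of
excess one is the direct sum of subspaces $R_{j,T}\subset F_{j,T}$. Here $R_{j,T}$ is
spanned by the elements obtained from the $r_j^b$ by introducing the members of $T$
one at a time.

Let $\f\subset F$ be generated by the $v_l^a$ with $l\ne j$, and put $U=U(\f)$. Let
$\theta$ be the automorphism $v_l^a\mapsto v_l^{a+1}$ of $\f$. Then
$\f=\f^\theta\oplus\m$, where $\m$ is the sum of the non-trivial eigenspaces of
$\theta$. Put
\[
Q=U\otimes_{U(\f^\theta)}U,
\]
and let $Q_T$ be its component in which each member of $T$ occurs once and no other
index occurs. Write the coproduct of $U$ as $h\mapsto\sum h_{(1)}\otimes h_{(2)}$.

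\begin{stmt}{(4.3) Lemma}
{\rm(a)} For $a,b\in\Z/e$, there is a linear map $\Psi_{ab}:Q\to U\otimes U$ with
\[
\Psi_{ab}(h\otimes g)=\sum h_{(1)}\theta^a(g_{(1)})\otimes h_{(2)}\theta^b(g_{(2)}).
\]
It is injective if $b=a+1$.

{\rm(b)} $\dim Q_T=\prod_{i=2}^{s+1}(ie-1)$.
\end{stmt}

\begin{proof}
For $f\in\f^\theta$, the formula takes the same value on $hf\otimes g$ and
$h\otimes fg$. So $\Psi_{ab}$ is well defined. By the Poincar\'e--Birkhoff--Witt
theorem, the graded space associated with the standard filtration of $Q$ is the
symmetric algebra $S(\f\oplus\m)$. The map $\Psi_{ab}$ respects the standard
filtrations. Its associated graded map is the algebra homomorphism
$S(\f\oplus\m)\to S(\f\oplus\f)$ induced by
\[
(f,w)\mapsto(f+\theta^aw,\ f+\theta^bw).
\]
If $b=a+1$, this linear map is injective, because $\theta-1$ is injective on $\m$.
This proves (a).

The multilinear component of $\f$ on $p\ge1$ given indices has dimension
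$e^p(p-1)!$. Since $\theta$ permutes the choices of upper indices freely, the
corresponding component of $\f^\theta$ has dimension $e^{p-1}(p-1)!$. The
multilinear components of $\f\oplus\m$ therefore have exponential generating
function $-(2-1/e)\log(1-ex)$, and those of $S(\f\oplus\m)$ have exponential
generating function $(1-ex)^{-2+1/e}$. This gives (b).
\end{proof}

\begin{stmt}{(4.4) Proposition}
We have $\dim R_{j,T}=\prod_{i=1}^{s+1}(ie-1)$.
\end{stmt}

\begin{proof}
By the elimination theorem \cite[\S2.9]{Bo}, the ideal of $F$ generated by the
$v_j^a$ is the free Lie algebra on the free $U$-module $M=\bigoplus_aUv_j^a$, where
$U$ acts by the adjoint action. So $F_{j,T}\subset\Lambda^2M$. For $b\in\Z/e$, define
$\Phi_b:Q\to\Lambda^2M$ by
\[
\Phi_b(h\otimes g)=\sum_{a}\sum
h_{(1)}\theta^a(g_{(1)})v_j^a\wedge h_{(2)}\theta^b(g_{(2)})v_j^b .
\]
Then $\Phi_b(1\otimes1)=r_j^b$.

Let $l\ne j$ be an index which does not occur in $h\otimes g$, and let $i\ne j,l$.
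The derivation $D_{jl}^c$ kills the letters of $h$ and $g$, and sends $v_j^a$ to
$-\theta^a(v_l^c)v_j^a$. The derivation $D=D_{il}^c$ kills the $v_j^a$, preserves $\f$,
and commutes with $\theta$. Hence
\begin{align*}
(\ad v_l^c)\,\Phi_b(h\otimes g)&=\Phi_b(v_l^ch\otimes g),\\
D_{jl}^c\,\Phi_b(h\otimes g)&=-\Phi_b(h\otimes gv_l^c),\\
D\,\Phi_b(h\otimes g)&=\Phi_b(Dh\otimes g+h\otimes Dg).
\end{align*}
These three formulas show that $R_{j,T}\subset\sum_b\Phi_b(Q_T)$, and the first two
give the reverse inclusion.

Now let $w_b\in Q_T$ for $b\in\Z/e$, and consider $\sum_b\Phi_b(w_b)$. The terms with
$a=b$ vanish, since $U$ is cocommutative. For $a\ne b$, the component in
$Uv_j^a\wedge Uv_j^b\cong U\otimes U$ is $\Psi_{ab}(w_b-w_a)$. By (4.3)(a), the sum is
zero exactly when all the $w_b$ are equal. So $\dim R_{j,T}=(e-1)\dim Q_T$, and the
result follows from (4.3)(b).
\end{proof}

We can now give the leading terms of the ranks.

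\begin{stmt}{(4.5) Theorem}
For $k\ge3$, the rank $\phi_k(n)$ for the pure braid group of $G(e,e,n)$ is the
polynomial
\[
\phi_k(n)=\sum_{m=2}^{k+1}c_{k,m}\binom nm,
\]
in which
\[
c_{k,k+1}=e^k(k-1)!,\qquad
c_{k,k}=(k-1)\Bigl(\frac{e^k(k-1)!}{2}-\prod_{i=1}^{k-1}(ie-1)\Bigr).
\]
\end{stmt}

\begin{proof}
Apply (4.2) with $n=m$. By (1.3), $c_{k,m}$ is the dimension of the part of $F/R$ of
weight $k$ in which all $m-1$ indices occur. This part has excess $k-m+1$. It
vanishes if $m>k+1$. If $m=k+1$, it is the multilinear part of $F$, of dimension
$e^k(k-1)!$.

If $m=k$, it is the direct sum of the $k-1$ spaces $F_{j,T}/R_{j,T}$, where
$T=\{1,\dots,k-1\}\setminus\{j\}$. Distinguish two cases, according as the two letters
with lower index $j$ are different or equal. Witt's formula \cite[\S3.3]{Bo} gives
\[
\dim F_{j,T}=\binom e2e^{k-2}(k-1)!+e^{k-1}\frac{(k-1)!}2=\frac{e^k(k-1)!}2 .
\]
Now use (4.4) with $s=k-2$.
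\end{proof}

\section{Some applications}

For $n\ge2$, the complement of $\sA_n$ has Poincar\'e polynomial
$\prod_i(1+m_it)$, where the $m_i$ are
\[
1,\ e+1,\ \dots,\ (n-2)e+1,\ (n-1)(e-1)
\]
(see \cite[Ch.~6]{OT}). The ranks which (1) would predict are therefore
\[
\psi_k(n)=\frac1k\sum_{d\mid k}\mu(k/d)
\Bigl(\sum_{i=0}^{n-2}(ie+1)^d+(n-1)^d(e-1)^d\Bigr).
\]

\begin{stmt}{(5.1) Theorem}
If $k\le3$, then $\phi_k(n)=\psi_k(n)$ for all $n\ge2$. If $k\ge4$, then
$\psi_k(n)-\phi_k(n)$ is a polynomial in $n$ with leading term $\delta_kn^k/k!$,
where
\[
\delta_k=(k-1)\prod_{i=1}^{k-1}(ie-1)-(k-1)!\,\bigl(e^k-e^{k-1}-(e-1)^k\bigr)>0 .
\]
\end{stmt}

\begin{proof}
For $k\le2$ the assertion holds because $\h_n$ has $\sum m_i$ generators and
$\sum_{i<j}m_im_j$ independent quadratic relations. Let $k\ge3$. Modulo terms of
degree less than $k$ in $n$, we have
\[
\psi_k(n)\equiv\frac{e^kn^{k+1}}{k(k+1)}
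+\Bigl(-\frac32e^k+e^{k-1}+(e-1)^k\Bigr)\frac{n^k}k,
\]
while (4.5) gives
\[
\phi_k(n)\equiv\frac{e^kn^{k+1}}{k(k+1)}-\frac{e^kn^k}{2k}
-(k-1)\prod_{i=1}^{k-1}(ie-1)\,\frac{n^k}{k!}.
\]
The difference is $\delta_kn^k/k!$. With $E=e-1$ and $s=k-2$, we may write
\[
\delta_k=(e-1)(k-1)(k-1)!\,
\Bigl(\prod_{i=1}^s\Bigl(E+\frac i{i+1}\Bigr)-\int_0^1(E+u)^s\,du\Bigr).
\]
The coefficient of $E^{s-p}$ in the integral is $\binom sp/(p+1)$. In the product it
is a sum of $\binom sp$ terms, the least of which is
$\frac12\cdot\frac23\cdots\frac p{p+1}=\frac1{p+1}$. If $0<p<s$, some term is
larger. Hence $\delta_k>0$ for $k\ge4$, and $\delta_3=0$.

So $\psi_3-\phi_3$ has degree at most $2$. Both polynomials vanish at $n=0$ and $n=1$.
They agree at $n=2$, since $\h_2$ is the direct sum of $\C$ and a free Lie algebra
of rank $e-1$. Therefore $\psi_3=\phi_3$.
\end{proof}

\begin{stmt}{(5.2) Corollary}
For the pure Artin group of type $D_n$,
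\[
\phi_4(n)=21\binom n3+99\binom n4+96\binom n5=\psi_4(n)-3\binom n4 .
\]
\end{stmt}

\begin{proof}
Here $\h_2$ is abelian and $D_3=A_3$, so $c_{4,2}=0$ and $c_{4,3}=21$ by (1). The other
two coefficients are given by (4.5). The polynomial $\ps```

Correction: the block above was cut off at the proof of (5.2). The paper continues from the start of that proof.

```latex
\begin{proof}
Here $\h_2$ is abelian and $D_3=A_3$, so $c_{4,2}=0$ and $c_{4,3}=21$ by (1). The other
two coefficients are given by (4.5). The polynomial $\psi_4-\phi_4$ vanishes at
$n=0,1,2,3$, and $\delta_4=3$.
\end{proof}

The complement of $\sA_n$ is an aspherical affine variety of dimension $n$
\cite{Br,Na}, so its fundamental group has cohomological dimension $n$. The
cohomological dimension of its Lie algebra is larger as soon as $n\ge4$.

\begin{stmt}{(5.3) Corollary}
For $n\ge2$, the top degree of $\bA_n$ is $n-1+\lfloor n/2\rfloor$. The
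cohomological dimension of $\h_n$ is at least this number.
\end{stmt}

\begin{proof}
Put $w(y)=1-y-(1-ey)^{1/e}$. Its coefficients vanish in degrees $0$ and $1$ and are
positive in all higher degrees. We have $1-Z=tx+(1+t)w(tx)$, so that
\[
Z^{-1/t}=\sum_{p\ge0}\frac{b_p}{t^p\,p!}\bigl(tx+(1+t)w(tx)\bigr)^p .
\]
For $p\ge1$, the polynomial $b_p$ has degree $p-1$. As no cancellation occurs, the
coefficient of $x^n$ has degree $n-1+\lfloor n/2\rfloor$ in $t$. Now apply (3.3)
and (1.1)(b).
\end{proof}

If $\bA_n$ were Koszul, the left side of (1) would equal $\Hilb(\bA_n,-t)$, and
(3.3) would give all the ranks. Our last result shows that this is not the
situation in type $D$.

\begin{stmt}{(5.4) Theorem}
If $e$ is even and $n\ge4$, then $\bA_n$ is not Koszul.
\end{stmt}

\begin{proof}
By (1.1)(b), $\bA_n$ is Koszul if and only if each $H^p(\h_n)$ is concentrated in
weight $p$. This property passes to retracts, and $\h_4$ is a retract of $\h_n$. For
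even $e$, the Lie algebra of $D_4$ is a retract of $\h_4$, by means of the maps
\[
t_{ij}^\epsilon\mapsto\frac2e\sum_{a\equiv\epsilon\ (\mathrm{mod}\ 2)}t_{ij}^a
\qquad\text{and}\qquad t_{ij}^a\mapsto t_{ij}^{a\bmod2}.
\]
So we may assume that $e=2$ and $n=4$.

The sum of all the generators is central, and spans a direct factor of $\h_4$. Let
$\g$ be the quotient by it. Let $V$ be the part of $\g$ of weight one, and put
$U=U(\g)$. It suffices to show that the Koszul complex $U\otimes W_\bullet$ of $\g$
is not exact in positive degrees (see \cite[Ch.~2]{PP}). Here $W_1=V$, the space $W_2$ is
the kernel of the bracket on $\Lambda^2V$, and for $p\ge3$ the space $W_p$ consists of the elements
of $\Lambda^pV$ all of whose contractions to $\Lambda^2V$ lie in $W_2$. The
differential is
\[
d(u\otimes v_1\wedge\dots\wedge v_p)
=\sum_i(-1)^{i-1}uv_i\otimes v_1\wedge\cdots\widehat{v_i}\cdots\wedge v_p .
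\]

Call $\{t_{ij}^0,t_{ij}^1,t_{kl}^0,t_{kl}^1\}$ a \emph{frame} if
$\{i,j,k,l\}=\{1,2,3,4\}$. There are three frames. The members of a frame commute, so
their exterior product lies in $W_4$. Note that $V^*$ consists of the combinations
of the $g_{ij}^a$ with coefficient sum zero. Contracting with three independent
forms supported on one frame shows that the three products are linearly
independent. By (3.4), they form a basis of $W_4$.

Put
\[
s=t_{34}^0,\quad s_1=t_{12}^0,\quad s_2=t_{12}^1,\quad s_3=t_{34}^1,
\]
\[
p_1=t_{13}^0+t_{14}^0,\quad p_2=t_{13}^1+t_{14}^1,\quad
p_3=t_{23}^0+t_{24}^0,\quad p_4=t_{23}^1+t_{24}^1 .
\]
The seven elements $s_i,p_i$ commute with $s$. They correspond to the hyperplanes of
the non-Fano arrangement induced on $x_3=x_4$. Consider the triples
\[
(s_1,p_1,p_3),\ (s_1,p_2,p_4),\ (s_2,p_1,p_4),\ (s_2,p_2,p_3),\
(s_3,p_1,p_2),\ (s_3,p_3,p_4).
\]
The sum of $s$ and the members of a triple is the sum of the $t_H$ over all
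hyperplanes containing a certain flat of codimension three. So the sum of each
triple commutes with its members. Now put
\[
a_1=p_1-p_2+p_3-p_4,\quad a_2=p_1-p_2-p_3+p_4,\quad a_3=p_1+p_2-p_3-p_4 .
\]
Then
\[
[s_i,s_j]=0,\qquad[s_i,a_i]=0,\tag{5.5}
\]
and, writing $p_{ij}=[p_i,p_j]$, we compute
\begin{align*}
[a_1,a_2]&=2(p_{14}+p_{23}-p_{13}-p_{24})=[s_2-s_1,a_3],\\
[a_2,a_3]&=2(p_{12}+p_{34}-p_{14}+p_{23})=[s_3-s_2,a_1],\\
[a_3,a_1]&=2(p_{13}-p_{24}-p_{12}+p_{34})=[s_1-s_3,a_2].
\end{align*}
Hence $\rho_i=a_j\wedge a_k-(s_k-s_j)\wedge a_i$ lies in $W_2$ for each cyclic
permutation $(i,j,k)$ of $(1,2,3)$.

Regard the $\rho_i$ as quadratic elements of the free Lie algebra on the six
symbols $s_i,a_i$. The Jacobi identity gives
\[
\sum_i[a_i,\rho_i]=-\sum_i[a_i,[s_k-s_j,a_i]].
\]
Modulo the relations (5.5), the operators $\ad s_i$ commute, and $\ad s_i$ kills the
$i$-th term on the right. So in the free Lie algebra there is an identity
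\[
\sum_is_1s_2s_3a_i\cdot\rho_i=\sum_\omega u_\omega\cdot\omega .
\]
Here $\omega$ runs over the six commutators in (5.5), the $u_\omega$ are associative
polynomials in the $s_i$ and $a_i$, and the dot is the adjoint action. Apply the map
$v_1\cdots v_p\mapsto v_1\cdots v_{p-1}\otimes v_p$ from the tensor algebra to
$U\otimes V$. For $\rho\in W_2$, it sends $u\cdot\rho$ to $d(u\otimes\rho)$. Therefore
\[
\xi=\sum_is_1s_2s_3a_i\otimes\rho_i-\sum_\omega u_\omega\otimes\omega
\]
is a cycle in $U\otimes W_2$. Since $s$ commutes with all the $s_i$ and $a_i$, we
have $\xi\wedge s\in U\otimes W_3$ and $d(\xi\wedge s)=s\xi$.

Suppose that the complex is exact. Then $\xi=d\eta$ for some $\eta\in U\otimes W_3$, and
\[
\xi\wedge s-s\eta\in d(U\otimes W_4).\tag{5.6}
\]
Define $\lambda_i\in V^*$ by replacing each $t_H$ by $g_H/8$ in the formula for
$a_i$, so that $\lambda_i(a_j)=\delta_{ij}$. Put $\sigma=g_{34}^0-g_{34}^1$ and
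$\lambda=\lambda_2\wedge\lambda_3\wedge\sigma$. The $\lambda_i$ vanish on the frame
containing $s$, and $\sigma$ vanishes on the other two frames. Hence
$1\otimes\lambda$ kills $d(U\otimes W_4)$. On the other hand,
$\lambda(\rho_1\wedge s)=1$, while $\lambda$ kills $\rho_2\wedge s$, $\rho_3\wedge s$
and every $\omega\wedge s$. So (5.6) gives $s_1s_2s_3a_1\in sU$. This is impossible,
as one sees in the quotient $S(V)$ of $U$, because none of $s_1,s_2,s_3,a_1$ is a
multiple of $s$.
\end{proof}

\noindent{\bf(5.7) Remark.}\quad The coefficients $c_{k,m}$ with $m<k$ remain
unknown in general. In type $D$, the first one which is not determined by (4.5)
and the equality $D_3=A_3$ is $c_{5,4}$.

\end{document}
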